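\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\blacksquare$\medskip}
\newcommand{\eproofstate}{\hfill $\blacksquare$}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{A cover condition for generic rigidity of bar-and-joint frameworks in $d$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a family $\X$ of vertex sets {\em admissible} if every non-empty subfamily $\Y$ satisfies
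$\sum_{X\in\Y}(|X|-d)\leq|\bigcup\Y|-d$. We show that, in every dimension $d$, each admissible family gives an upper bound of the kind proposed by Dress on the rank of a graph in the generic rigidity matroid. The least of these bounds is exactly the best bound that can be derived from the stresses of complete subgraphs, and the same formula holds for the hyperconnectivity and cofactor matroids. We deduce one half of Dress's conjectured rank formula in all dimensions, a necessary condition for global rigidity, and a conjecture of Guler and Jackson on maximal sparse subgraphs. We also show that it is NP-hard to find a smallest maximal sparse subgraph.
\end{abstract}

\section{Introduction}

A {\em $d$-dimensional bar-and-joint framework} consists of a graph $G=(V,E)$ and a placement $p:V\to\R^d$. It is {\em rigid} if its joints cannot be moved continuously, with the length of each bar fixed, except by congruences. It is {\em generic} if the coordinates of its joints are algebraically independent over $\rat$. The rank $r_d(G)$ of the rigidity matrix of a generic framework depends only on $G$, and when $|V|\geq d+1$ the framework is rigid exactly when $r_d(G)=d|V|-\binom{d+1}{2}$. Every upper bound on $r_d(G)$ is therefore a necessary condition for generic rigidity. See \cite{W96} for background.

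The first such condition is due to Maxwell \cite{M}. If $r_d(G)=|E|$ then $G$ is {\em $d$-sparse}, meaning that no set $X$ of at least $d$ vertices induces more than $d|X|-\binom{d+1}{2}$ edges. The converse holds in the plane \cite{La,PG}, where Lov\'asz and Yemini \cite{LY} expressed $r_2(G)$ as a minimum over covers of $G$ by vertex sets.

In higher dimensions the value of a cover has to be corrected for pairs of vertices which lie in several of its sets. Write $K(X)$ for the set of all pairs in $X$. For a family $\X$ of subsets of $V$, each of size at least $d+2$, put $V(\X)=\bigcup_{X\in\X}X$ and $K(\X)=\bigcup_{X\in\X}K(X)$, and let $d_\X(e)$ be the number of sets in $\X$ which contain the pair $e$. The corrected value is
\begin{eqnarray*}
\val(E,\X)&=&|E\sm K(\X)|+\sum_{X\in\X}\left(d|X|-\binom{d+1}{2}\right)-\sum_{e\in K(\X)}(d_\X(e)-1)\\
&=&|E\cup K(\X)|-\sum_{X\in\X}\binom{|X|-d}{2}.
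\end{eqnarray*}
Dress conjectured that this equals $r_3(G)$ when $d=3$ and $\X$ is the family of maximal rigid clusters of $G$ with at least five vertices, see \cite{JJV}.

For an arbitrary family, $\val(E,\X)$ need not even be an upper bound on $r_d(G)$, as the family of all $(d+2)$-subsets of $K_{d+3}$ shows. Earlier bounds avoid this by asking for a good ordering of $\X$. Examples are the iteratively independent covers of Jackson and Jord\'an \cite{JJ}, the $4$-shellable covers of Clinch, Jackson and Tanigawa \cite{CJT}, and the proper $K_{d+2}$-sequences of Jackson and Tanigawa \cite{JT}. In another direction, Cheng and Sitharam \cite{CS} proved that every maximal $3$-sparse subgraph of $G$ has at least $r_3(G)$ edges. Guler and Jackson \cite{GJ} obtained the corresponding statement for $d\leq 11$, conjectured it for all $d$, and suggested proving it by finding a good ordering.

Our main result, Theorem \ref{main}, replaces the ordering by a counting condition which works in every dimension. It also shows that the resulting bound is the strongest one that the stresses of complete subgraphs can give, and that this bound is the same for the rigidity, hyperconnectivity and cofactor matroids. We show in Section \ref{sec:earlier} that it is at least as strong as each of the bounds above. It is not a characterisation of rigidity: the bound is not always attained when $d\geq4$. We conjecture that it is always attained in the cofactor matroid, but we have not been able to prove this for $d\geq 4$.

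\section{Admissible families}

Fix an integer $d\geq1$ and a finite ordered set $V$. We consider three matrices, each with a row for every pair $uv\in K(V)$ and a block of $d$ columns for every vertex. For $u<v$, the row of $uv$ is zero outside the blocks of $u$ and $v$, where its entries are as follows.
\begin{itemize}
\item {\em Rigidity}: $p(u)-p(v)$ and $p(v)-p(u)$, where $p:V\to\R^d$.
\item {\em Hyperconnectivity} \cite{K}: $p(v)$ and $-p(u)$, where $p:V\to\R^d$.
\item {\em Cofactor} \cite{W96}: $c(p(u)-p(v))$ and $-c(p(u)-p(v))$, where $p:V\to\R^2$ and $c(x,y)=(x^{d-1},x^{d-2}y,\ldots,y^{d-1})$.
\end{itemize}
Throughout, $\M$ is the row matroid of any one of these matrices for a generic $p$, and $r$ is its rank function. A {\em stress} of $F\subseteq K(V)$ is a linear dependence $\omega:K(V)\to\R$ of the rows which vanishes outside $F$. The stresses of $F$ form a space $S(F)$ of dimension $|F|-r(F)$.

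In all three cases $r(K(X))=d|X|-\binom{d+1}{2}$ whenever $|X|\geq d$, and each copy of $K_{d+2}$ is a circuit, see \cite{CRS}. Thus
$$\dim S(K(X))=\binom{|X|-d}{2}\qquad\mbox{for }|X|\geq d .$$
The space $S(K(X))$ is spanned by stresses of copies of $K_{d+2}$. Indeed, if we fix $d$ vertices of $X$ and add each pair of the other vertices in turn, we obtain $\binom{|X|-d}{2}$ copies of $K_{d+2}$ which each have a private edge.

We will use the following theorem of Crespo Ruiz and Santos \cite[Theorem 1.1]{CRS}. For distinct real numbers $t_v$, $v\in V$, the hyperconnectivity matroid of the vectors $(1,t_v,\ldots,t_v^{d-1})$ is also the rigidity matroid of a placement on the moment curve, and the cofactor matroid of a placement on a parabola. Its rank function is therefore a lower bound for $r$. It too has rank $d|X|-\binom{d+1}{2}$ on $K(X)$ when $|X|\geq d$.

A family $\X$ of subsets of $V$, each of size at least $d+2$, is {\em admissible} if
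\begin{equation}\label{adm}
\sum_{X\in\Y}(|X|-d)\leq|V(\Y)|-d\qquad\mbox{for all non-empty }\Y\subseteq\X .
\end{equation}
It is {\em strictly admissible} if, in addition, (\ref{adm}) is strict whenever $|\Y|\geq2$. The empty family is allowed. Two sets in a strictly admissible family have at most $d-1$ common vertices. For $v\in V$ we put $\X_v=\{X\in\X:v\in X\}$, and we write $S(\X)=\sum_{X\in\X}S(K(X))$.

Condition (\ref{adm}) is a form of the count in Whiteley's theorem on scene analysis \cite{W89}. We need the version of that theorem for points on the moment curve. This is the GM-MDS theorem of Lovett \cite{Lo} and of Yildiz and Hassibi \cite{YH}, which we state in the form given in \cite{Lo}.

\begin{theorem}\label{gmmds}
Let $k\geq1$ and let $T_1,\ldots,T_m$ be subsets, each of size at most $k-1$, of an algebraically independent set of real numbers. Suppose that
$\sum_{i\in I}(k-|T_i|)+|\bigcap_{i\in I}T_i|\leq k$
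for all non-empty $I\subseteq\{1,\ldots,m\}$. Let $P_i$ be the space of polynomials in one variable of degree less than $k$ which vanish on $T_i$. Then the sum $P_1+\cdots+P_m$ is direct. \eproofstate
\end{theorem}

Given a finite set $W$, a map $q:W\to\R^d$ and $X\subseteq W$, let $\Lambda(X)$ be the space of all $\lambda\in\R^W$ which vanish outside $X$ and satisfy $\sum_w\lambda_wq(w)=0$.

\begin{lemma}\label{dep}
Suppose that $q$ is generic, or that $q(w)=\alpha_w(1,t_w,\ldots,t_w^{d-1})$ with the $\alpha_w$ non-zero and the $t_w$ algebraically independent. Let $X_1,\ldots,X_m\subseteq W$ and let $k_i$ be integers with $0\leq k_i\leq|X_i|-d$. If
$\sum_{i\in I}k_i\leq|\bigcup_{i\in I}X_i|-d$
for all non-empty $I$, then $\dim\sum_i\Lambda(X_i)\geq\sum_ik_i$.
\end{lemma}
\bproof
We may assume that all $k_i$ are positive. Consider first the second choice of $q$. By rescaling we may take $\alpha_w=1$. Put $k=|W|-d$. By Lagrange interpolation, the map
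$$f\mapsto\left(\frac{f(t_w)}{\prod_{u\neq w}(t_w-t_u)}\right)_{w\in W}$$
is an isomorphism from the polynomials of degree less than $k$ onto $\Lambda(W)$. Let $T_i$ consist of the numbers $t_w$ with $w\notin X_i$, together with $|X_i|-d-k_i$ further numbers which belong to no other $T_j$. We choose all these numbers to be algebraically independent. Then $k-|T_i|=k_i$, and $|\bigcap_{i\in I}T_i|=|W|-|\bigcup_{i\in I}X_i|$ when $|I|\geq2$. So Theorem \ref{gmmds} applies. The lemma follows in this case, since $P_i$ has dimension $k_i$ and is mapped into $\Lambda(X_i)$.

We have $\dim\Lambda(X_i)=|X_i|-d$ for both choices of $q$. The tuples $(\lambda_1,\ldots,\lambda_m)$ with $\lambda_i\in\Lambda(X_i)$ and $\sum_i\lambda_i=0$ form the kernel of a matrix whose entries are integer polynomials in the coordinates of $q$. This kernel is smallest when $q$ is generic, so the lemma holds in that case too.
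\eproof

\begin{lemma}\label{direct}
Let $\X$ be a family of subsets of $V$ of size at least $d+2$.\\[1mm]
(a) Suppose that $\X_v$ is admissible and that $\omega_X\in S(K(X))$ for $X\in\X$. If $\sum_X\omega_X$ vanishes on all pairs containing $v$, then so does each $\omega_X$.\\[1mm]
(b) If $\X_v$ is admissible for all but at most $d+1$ vertices $v$, then
$$\dim S(\X)=\sum_{X\in\X}\binom{|X|-d}{2}.$$
\end{lemma}
\bproof
(a) Put $W=V-v$, and let $q(w)$ be the part of the row of $vw$ which lies in the block of $v$. In the rigidity and hyperconnectivity matrices $q$ is generic. In the cofactor matrix $q(w)=\pm x_w^{d-1}(1,t_w,\ldots,t_w^{d-1})$, where $(x_w,y_w)=p(v)-p(w)$ and $t_w=y_w/x_w$, and the $t_w$ are algebraically independent. So Lemma \ref{dep} is available in each case.

For $X\in\X_v$, the vector $\lambda_X=(\omega_X(vw))_{w\in W}$ belongs to $\Lambda(X-v)$, and these vectors sum to zero. By (\ref{adm}), each non-empty $\Y\subseteq\X_v$ satisfies
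$$\sum_{X\in\Y}(|X-v|-d)\leq|V(\Y)|-d-|\Y|\leq|V(\Y)-v|-d.$$
Lemma \ref{dep}, with $k_X=|X-v|-d=\dim\Lambda(X-v)$, shows that the sum of the spaces $\Lambda(X-v)$ is direct. Hence every $\lambda_X$ is zero. There is nothing to prove for $X\notin\X_v$.

(b) Suppose that $\sum_X\omega_X=0$ with $\omega_X\in S(K(X))$. By (a), each $\omega_X$ is a stress of the complete graph on the exceptional vertices. This graph has at most $d+1$ vertices and so is independent in $\M$. Thus each $\omega_X$ is zero, and the sum defining $S(\X)$ is direct.
\eproof

The next lemma shows that nothing is lost by restricting to admissible families, because a minimal violation of the count is rigid.

\begin{lemma}\label{rigid}
Let $\Y$ be a family of subsets of $V$ of size at least $d+2$, and put $J=V(\Y)$. Suppose that $\Y$ is not strictly admissible but that all its proper subfamilies are. Then $r(K(\Y))=d|J|-\binom{d+1}{2}$, and so $K(\Y)$ spans $K(J)$ in $\M$.
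\end{lemma}
\bproof
Choose algebraically independent numbers $t_v$, $v\in J$, and put $q(v)=(1,t_v,\ldots,t_v^{d-1})$. It suffices to show that the hyperconnectivity matrix of $K(\Y)$ at $q$, with columns restricted to $J$, has a kernel of dimension $\binom{d+1}{2}$.

We have $\sum_{X\in\Y}(|X|-d)\geq|J|-d$, so we can choose integers $0\leq k_X\leq|X|-d$ which sum to $|J|-d$. They satisfy the hypothesis of Lemma \ref{dep}, because the proper subfamilies of $\Y$ are admissible. Hence
\begin{equation}\label{span}
\sum_{X\in\Y}\Lambda(X)=\Lambda(J).
\end{equation}

A vector in the kernel can be viewed as a collection of polynomials $f_v(y)$, $v\in J$, of degree less than $d$, such that $f_u(t_v)=f_v(t_u)$ for all $uv\in K(\Y)$. Each symmetric polynomial $\Phi(x,y)$ of degree less than $d$ in each variable gives such a vector, by $f_v(y)=\Phi(t_v,y)$. These polynomials form a space of dimension $\binom{d+1}{2}$, and $\Phi$ is determined by any $d$ of the $f_v$. By comparing dimensions, they give the whole kernel for each complete graph $K(X)$, $X\in\Y$.

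Now let $(f_v)$ be any vector in the kernel for $K(\Y)$. On each $X\in\Y$ it is given by a symmetric polynomial $\Phi_X$. So each coefficient of $f_v$, regarded as a function of $v$, is orthogonal to $\Lambda(X)$ for all $X\in\Y$. By (\ref{span}) it is orthogonal to $\Lambda(J)$, and hence is a polynomial in $t_v$ of degree less than $d$ on the whole of $J$. Thus there is a single polynomial $\Phi$, of degree less than $d$ in each variable, with $f_v(y)=\Phi(t_v,y)$ for all $v\in J$. It equals $\Phi_X$ for any $X\in\Y$, so it is symmetric.
\eproof

\section{Main result}

For $E\subseteq K(V)$ define
$$\rho_d(E)=\min\{\val(E,\X)\;:\;\X\mbox{ is admissible}\}.$$
This quantity is purely combinatorial. For $F\subseteq K(V)$, let $S_0(F)$ be the subspace of $S(F)$ spanned by the stresses of the copies of $K_{d+2}$ in $F$. Equivalently, $S_0(F)$ is spanned by the stresses of all complete subgraphs of $F$. Unlike $\rho_d$, the space $S_0(F)$ depends on which of the three matrices we use.

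\begin{theorem}\label{main}
Let $d\geq1$, let $\M$ be the generic $d$-dimensional rigidity, hyperconnectivity or cofactor matroid on $K(V)$, and let $E\subseteq K(V)$. Then
$$r(E)\;\leq\;\rho_d(E)\;=\;\min_{E\subseteq F\subseteq K(V)}\big(|F|-\dim S_0(F)\big).$$
Moreover, the minimum which defines $\rho_d(E)$ is attained by a strictly admissible family.
\end{theorem}
\bproof
Let $\mu$ denote the minimum on the right. For every $F\supseteq E$ we have
$$r(E)\leq r(F)=|F|-\dim S(F)\leq|F|-\dim S_0(F),$$
so $r(E)\leq\mu$.

For a family $\X$ of sets of size at least $d+2$, put
$$\phi(\X)=|E\cup K(\X)|-\dim S(\X).$$
Since $S(\X)\subseteq S_0(E\cup K(\X))$, we always have $\phi(\X)\geq\mu$. Equality holds when $\X$ consists of the vertex sets of the copies of $K_{d+2}$ in a set $F$ which attains $\mu$. Lemma \ref{direct}(b) gives $\phi(\X)=\val(E,\X)$ for all admissible $\X$, so $\rho_d(E)\geq\mu$.

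Choose $\X$ with $\phi(\X)=\mu$ and $|\X|$ as small as possible. The theorem will follow from the next claim.

\begin{claim}
$\X$ is strictly admissible.
\end{claim}
\bproof
Suppose not, and let $\Y$ be a minimal subfamily of $\X$ which is not strictly admissible. Then $|\Y|\geq2$. Put $J=V(\Y)$, $\X'=(\X\sm\Y)\cup\{J\}$ and $N=K(J)\sm K(\X)$. We have $S(\X')=S(\X)+S(K(J))$.

By Lemma \ref{rigid}, for each $e\in N$ there is a stress $\omega_e$ of $K(\Y)+e$ with $\omega_e(e)=1$. It belongs to $S(K(J))$ and vanishes on $N-e$. Every stress in $S(\X)$ vanishes on the whole of $N$. Hence $\dim S(\X')\geq\dim S(\X)+|N|$. On the other hand $|E\cup K(\X')|\leq|E\cup K(\X)|+|N|$. Thus $\phi(\X')\leq\phi(\X)$, which contradicts the choice of $\X$ since $|\X'|<|\X|$.
\eproof

The claim gives $\rho_d(E)\leq\val(E,\X)=\phi(\X)=\mu$.
\eproof

In particular, if $G=(V,E)$ has at least $d+1$ vertices and is generically rigid in $\R^d$, then $\val(E,\X)\geq d|V|-\binom{d+1}{2}$ for every admissible family $\X$.

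The maximal rigid clusters of a graph are the maximal cliques of its closure in the rigidity matroid. Our first corollary shows that Dress's formula is an upper bound on the rank in every dimension, and identifies the error.

\begin{cor}\label{dress}
Let $F$ be the closure of $E$ in $\M$, and let $\X$ be the family of maximal cliques of $F$ with at least $d+2$ vertices. Then $\X$ is strictly admissible and
$$r(E)=\val(F,\X)-\dim\big(S(F)/S_0(F)\big)\leq\val(E,\X).$$
If $S(F)=S_0(F)$ then $r(E)=\rho_d(E)$.
\end{cor}
\bproof
Suppose that $\Y$ is a minimal subfamily of $\X$ which is not strictly admissible. Then $V(\Y)$ is a clique of $F$ by Lemma \ref{rigid}, contrary to the maximality of the sets in $\Y$. So $\X$ is strictly admissible. We have $S_0(F)=S(\X)$, and the equality follows from Lemma \ref{direct}(b). The remaining assertions follow from Theorem \ref{main}.
\eproof

Whiteley's conjecture that the cofactor matroid is the freest abstract rigidity matroid \cite{W96} would imply that its rank function is at least as large as the other two, see \cite[Conjecture 4.3]{CRS}. Since $\rho_d$ is the same for all three matroids, this comparison follows from a property of the cofactor matroid alone.

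\begin{cor}\label{compare}
Let $F$ be the closure of $E$ in the cofactor matroid. If the cofactor stresses of $F$ are spanned by those of its complete subgraphs, then the rank of $E$ in the rigidity matroid and in the hyperconnectivity matroid is at most its rank in the cofactor matroid. \eproofstate
\end{cor}

A framework is {\em globally rigid} if every framework in $\R^d$ with the same bar lengths is congruent to it. Gortler, Healy and Thurston \cite{GHT} proved that a generic globally rigid framework on at least $d+2$ vertices has a stress whose stress matrix has rank $|V|-d-1$.

\begin{cor}\label{global}
Let $G=(V,E)$ be generically globally rigid in $\R^d$, with $|V|\geq d+2$. Then $\val(E,\X)>d|V|-\binom{d+1}{2}$ for every admissible family $\X\neq\{V\}$.
\end{cor}
\bproof
Let $\M$ be the rigidity matroid and suppose that the inequality fails for $\X$. Put $F=E\cup K(\X)$. As $G$ is rigid,
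$$\dim S(F)=|F|-d|V|+\binom{d+1}{2}\leq\sum_{X\in\X}\binom{|X|-d}{2}.$$
So $S(F)=S(\X)$ by Lemma \ref{direct}(b). The stress matrix of a stress of $K(X)$ has rank at most $|X|-d-1$. Hence every stress matrix of $G$ has rank at most $\sum_{X\in\X}(|X|-d-1)$. By (\ref{adm}) this is less than $|V|-d-1$ unless $\X=\{V\}$, which contradicts the theorem of \cite{GHT}.
\eproof

For example, consider a ring of six copies of $K_5$ in which consecutive copies share an edge and other copies are disjoint. The six copies form an admissible family of value $48=3\cdot18-6$, so the ring is not globally rigid in $\R^3$. Jord\'an, Kir\'aly and Tanigawa \cite{JKT} gave this graph as an example which the necessary conditions of Hendrickson \cite{H} do not detect.

\section{Earlier bounds}\label{sec:earlier}

A {\em proper $K_{d+2}$-sequence} is a sequence $C_1,\ldots,C_t$ of edge sets of copies of $K_{d+2}$ in which no $C_i$ is contained in the union of its predecessors. The stresses of the $C_i$ are then linearly independent, so Theorem \ref{main} gives
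\begin{equation}\label{seq}
\rho_d(E)\leq|E\cup C_1\cup\cdots\cup C_t|-t .
\end{equation}
Similarly, suppose that $\X=\{X_1,\ldots,X_m\}$ is ordered so that the pairs of $X_i$ which lie in earlier sets are independent in $\M$, for each $i$. Then the sum defining $S(\X)$ is direct, and Theorem \ref{main} gives $\rho_d(E)\leq\val(E,\X)$. Thus $\rho_d$ is at most each of the bounds in \cite{CJT,JJ,JT}.

When $d\leq2$, every circuit of the rigidity matroid is rigid, so $r_d=\rho_d$ by Corollary \ref{dress}. When $d=3$, Clinch, Jackson and Tanigawa \cite{CJT} proved that the rank of $E$ in the cofactor matroid is the minimum of the right hand side of (\ref{seq}) over all proper $K_5$-sequences. Combining this with Theorem \ref{main}, we obtain a form of their rank formula which needs no ordering.

\begin{cor}\label{three}
The rank function of the generic $3$-dimensional cofactor matroid is $\rho_3$. \eproofstate
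\end{cor}

We next turn to sparse subgraphs and prove the conjecture made in \cite{GJ}.

\begin{cor}\label{sparse}
Let $d\geq1$ and let $H=(V,F)$ be a maximal $d$-sparse subgraph of $G=(V,E)$. Then $r_d(G)\leq\rho_d(E)\leq|F|$.
\end{cor}
\bproof
Call a set $X$ of at least $d$ vertices {\em critical} if it induces exactly $d|X|-\binom{d+1}{2}$ edges of $H$. Equivalently, exactly $\binom{|X|-d}{2}$ of its pairs are missing from $F$. Let $\X$ be the family of maximal critical sets with at least $d+2$ vertices. Two such sets have at most $d-1$ common vertices by \cite[Lemma 2.1]{GJ}.

Suppose that $\Y$ is a minimal subfamily of $\X$ which is not strictly admissible, and put $J=V(\Y)$. For all but at most $d-1$ vertices $v$, the family $\Y_v$ is a proper subfamily of $\Y$ and hence is admissible. Lemmas \ref{rigid} and \ref{direct}(b) give
$$d|J|-\binom{d+1}{2}=r(K(\Y))\leq|K(\Y)|-\sum_{X\in\Y}\binom{|X|-d}{2}\leq|F\cap K(J)|.$$
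So $J$ is critical, contrary to the maximality of the sets in $\Y$. Thus $\X$ is admissible.

By the maximality of $H$, each edge of $E\sm F$ lies in a critical set. This set is not a clique of $H$, so it has at least $d+2$ vertices. Hence $E\subseteq F\cup K(\X)$ and
$$|E\cup K(\X)|\leq|F|+\sum_{X\in\X}\binom{|X|-d}{2}.$$
This gives $\val(E,\X)\leq|F|$.
\eproof

Let $s_d(G)$ be the least number of edges in a maximal $d$-sparse subgraph of $G$. The inequality $\rho_d(E)\leq s_d(G)$ can be strict. The graph obtained from $K_5$ by attaching a further $K_5$ along each of its edges has $s_3=90$ by \cite{GJ}, while its eleven copies of $K_5$ form an admissible family of value $89$.

Guler and Jackson asked whether $s_d(G)$ can be found in polynomial time. We show that this is unlikely.

\begin{theorem}\label{hard}
It is NP-hard to determine $s_3(G)$.
\end{theorem}
\bproof
It is NP-hard to find the vertex cover number $\tau$ of a simple graph of maximum degree three \cite{GJS}. Replacing an edge by a path with $101$ edges increases $\tau$ by $50$. So the problem remains hard for the graphs $\Gamma$ obtained by doing this to every edge.

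Given such a graph $\Gamma$, take a pair $P_x$ of new vertices for each vertex $x$ of $\Gamma$, and a new vertex $z_{xy}$ for each edge $xy$. Let $G_0$ be the union of the complete graphs on the sets $P_x\cup P_y\cup\{z_{xy}\}$, which we call {\em inner blocks}. Form $G$ by attaching two further copies of $K_5$, called {\em outer blocks}, along each edge of $G_0$.

\begin{claim}
A subgraph $H$ of $G$ is $3$-sparse if and only if it contains no block.
\end{claim}
\bproof
Necessity is clear. Suppose that $H$ contains no block, and let $X$ be a minimal set of at least three vertices which induces $i(X)\geq3|X|-5$ edges of $H$. Then $|X|\geq5$ and $H[X]$ has minimum degree at least four. If $H[X]$ had a separation $(X_1,X_2)$ of order at most two, we would have $i(X)\leq i(X_1)+i(X_2)\leq3|X|-6$. So $H[X]$ is $3$-connected. The set $X$ is not contained in a block, and hence $X\subseteq V(G_0)$.

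Put $n_x=|X\cap P_x|$. If $z_{xy}\in X$ then $n_x=n_y=2$. Let $\Gamma'$ be the subgraph of $\Gamma$ induced by the vertices with $n_x\geq1$. It has at least three vertices, and it is $2$-connected because $H[X]$ is $3$-connected. So it is a union of whole paths of length $101$. If it has $m$ edges and $m_3$ vertices of degree three, then $m\geq303$ and $m_3\leq m/150$.

We now bound $i(X)-3|X|$. Give each vertex $x$ of $\Gamma'$ the weight $-5$ if $n_x=2$, and $-3$ if $n_x=1$. Give each edge $xy$ of $\Gamma'$ the weight $n_xn_y$, increased by $2/3$ if $z_{xy}\in X$. The increase accounts for the vertex $z_{xy}$, its four edges, and one third of an edge of its block which is missing from $H$. As an edge of $G_0$ lies in at most three inner blocks, $i(X)-3|X|$ is at most the total weight. The weight of an edge, plus half the weight of each of its ends, is at most $-1/3$. Hence
$$i(X)-3|X|\leq-\frac m3+\frac{5m_3}{2}<-6,$$
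a contradiction.
\eproof

The maximal $3$-sparse subgraphs of $G$ are therefore obtained by deleting the minimal edge sets $T$ which meet every block. For such a set $T$, the set $T_0=T\cap E(G_0)$ meets every inner block. The rest of $T$ consists of one edge from each outer block which misses $T_0$. So $|T|=2|E(G_0)|-|T_0|$. Conversely, every $T_0\subseteq E(G_0)$ which meets all inner blocks extends in this way to a minimal set $T$.

An edge of $G_0$ which is not one of the pairs $P_x$ lies in only one inner block, so the least possible size of $T_0$ is $\tau(\Gamma)$. Hence $s_3(G)=|E(G)|-2|E(G_0)|+\tau(\Gamma)$.
\eproof

\section{Closing remarks}

1. Theorem \ref{main} does not characterise rigidity. The graph $K_{6,6}$ is a circuit of the $4$-dimensional rigidity matroid and is independent in the $4$-dimensional cofactor matroid \cite{W96}. So it has $r_4=35$ and $\rho_4=36$. By Corollary \ref{dress}, any gap between $r$ and $\rho_d$ is caused by a stress of the closure which is not generated by complete subgraphs. We know of no such stress in the cofactor matroid.

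\begin{conj}\label{conj}
For all $d\geq1$, the rank function of the generic $d$-dimensional cofactor matroid is $\rho_d$.
\end{conj}

The conjecture holds for $d\leq3$ by the results of Section \ref{sec:earlier}, since the cofactor and rigidity matroids coincide when $d\leq2$. By (\ref{seq}) and Theorem \ref{main}, it is implied by the rank formula conjectured in \cite[Conjecture 6.2]{JT}. By Theorem \ref{main}, it would be enough to show that the cofactor matroid is at least as free as the other two.

\medskip\noindent
2. We have not been able to prove that $\rho_d$ is submodular when $d\geq4$. We do have
$$\rho_d(E\cup K(J))+\rho_d(E\cap K(J))\leq\rho_d(E)+\rho_d(K(J))$$
for all $E\subseteq K(V)$ and $J\subseteq V$. To see this, let $\X$ attain $\rho_d(E)$ and put $F=E\cup K(\X)$. Applying Lemma \ref{direct}(a) at each vertex outside $J$ gives $S(\X)\cap S(K(J))\subseteq S_0(F\cap K(J))$. We also have $S(\X)+S(K(J))\subseteq S_0(F\cup K(J))$. The inequality now follows by using $F\cup K(J)$ and $F\cap K(J)$ in Theorem \ref{main}. The same argument would give submodularity in general if $S(\X)\cap S(\Y)\subseteq S_0(K(\X)\cap K(\Y))$ held for all strictly admissible families $\X$ and $\Y$.

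\medskip\noindent
3. A non-empty admissible family has at most $(|V|-d)/2$ members. Condition (\ref{adm}) can be tested in polynomial time, because $\Y\mapsto|V(\Y)|-\sum_{X\in\Y}(|X|-d)$ is submodular. So the statement $\rho_d(E)\leq t$ has a short certificate, even when $d$ is part of the input. It remains to decide whether $\rho_d$ can be evaluated in polynomial time for every fixed $d$. Conjecture \ref{conj} would give a randomised algorithm.

\begin{thebibliography}{99}

\bibitem{CS} J. Cheng and M. Sitharam, Maxwell-independence: a new rank estimate for the 3-dimensional generic rigidity matroid, arXiv:1010.4052.

\bibitem{CJT} K. Clinch, B. Jackson and S. Tanigawa, Abstract 3-rigidity and bivariate $C_2^1$-splines II: Combinatorial characterization, {\em Discrete Analysis} (2022), arXiv:1911.00207.

\bibitem{CRS} L. Crespo Ruiz and F. Santos, Bar-and-joint rigidity on the moment curve coincides with cofactor rigidity on a conic, arXiv:2106.08923.

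\bibitem{GJS} M. R. Garey, D. S. Johnson and L. Stockmeyer, Some simplified NP-complete graph problems, {\em Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{GHT} S. J. Gortler, A. D. Healy and D. P. Thurston, Characterizing generic global rigidity, {\em Amer. J. Math.} 132 (2010), 897--939.

\bibitem{GJ} H. Guler and B. Jackson, A necessary condition for generic rigidity of bar-and-joint frameworks in $d$-space, arXiv:1104.4415.

\bibitem{H} B. Hendrickson, Conditions for unique graph realizations, {\em SIAM J. Comput.} 21 (1992), 65--84.

\bibitem{JJ} B. Jackson and T. Jord\'an, On the rank function of the 3-dimensional bar-joint rigidity matroid, {\em Internat. J. Comput. Geom. Appl.} 16 (2006), 415--429.

\bibitem{JJV} B. Jackson, T. Jord\'an and S. Vill\'anyi, Rank contributions of vertices in rigidity matroids of clique covered graphs, arXiv:2607.26266.

\bibitem{JT} B. Jackson and S. Tanigawa, Maximal matroids in weak order posets, arXiv:2102.09901.

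\bibitem{JKT} T. Jord\'an, C. Kir\'aly and S. Tanigawa, Generic global rigidity of body-hinge frameworks, {\em J. Combin. Theory Ser. B} 117 (2016), 59--76.

\bibitem{K} G. Kalai, Hyperconnectivity of graphs, {\em Graphs Combin.} 1 (1985), 65--79.

\bibitem{La} G. Laman, On graphs and rigidity of plane skeletal structures, {\em J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{LY} L. Lov\'asz and Y. Yemini, On generic rigidity in the plane, {\em SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.

\bibitem{Lo} S. Lovett, MDS matrices over small fields: a proof of the GM-MDS conjecture, {\em Proc. 59th IEEE Symposium on Foundations of Computer Science} (2018), 194--199.

\bibitem{M} J. C. Maxwell, On the calculation of the equilibrium and stiffness of frames, {\em Philos. Mag.} 27 (1864), 294--299.

\bibitem{PG} H. Pollaczek-Geiringer, \"Uber die Gliederung ebener Fachwerke, {\em Z. Angew. Math. Mech.} 7 (1927), 58--72.

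\bibitem{W89} W. Whiteley, A matroid on hypergraphs, with applications in scene analysis and geometry, {\em Discrete Comput. Geom.} 4 (1989), 75--95.

\bibitem{W96} W. Whiteley, Some matroids from discrete applied geometry, in {\em Matroid Theory}, Contemp. Math. 197, Amer. Math. Soc., 1996, 171--311.

\bibitem{YH} H. Yildiz and B. Hassibi, Optimum linear codes with support-constrained generator matrices over small fields, {\em IEEE Trans. Inform. Theory} 65 (2019), 7868--7875.

\end{thebibliography}

\end{document}
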